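# Approximation of Connected Clusterings by Lifted Nets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the connected $k$-center and $k$-diameter problems, which ask for a partition of an $n$-node graph into $k$ connected parts that are small in a metric unrelated to the graph. We give a deterministic polynomial-time $O((\log\log n)^6)$-approximation for both, where the best previous ratio was $O(\log^2 k)$, and we show that the worst-case cost of requiring the parts to be disjoint is a factor $(\log\log n)^{\Theta(1)}$. Our main tool is a kind of net whose elements are connected subsets of metric balls instead of whole balls.

## 1 Introduction

A decomposition of a graph $G=(V,E)$ divides its $n$ nodes into connected parts. Suppose that $V$ also carries a metric $d$, which need not be related to $G$. The *connected $k$-center problem* asks for a decomposition into $k$ parts, each with a center, that minimizes the largest distance from a node to the center of its part. The *connected $k$-diameter problem* minimizes the largest diameter of a part. Both arise when clusters must be homogeneous as well as contiguous, e.g., in geodesy and in community detection.

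If the parts may overlap, both problems have a simple 2-approximation. The difficulty is to make the parts disjoint: a part that keeps a shared node can cut another part in two, must then adopt the severed piece, and can in this way drift far from its center. Drexler et al. (2024) show that the resulting loss, which we call the *price of disjointness*, is $O(\log^2 k)$ and can be $\Omega(\log\log k)$. Their upper bound is also the best known approximation ratio. As a function of the size of the instance, this leaves an exponential gap, between $\log\log n$ and $\log^2 n$. We show that the lower end is correct up to a constant power.

Our construction resembles the lifting of multicuts by Horňáková, Lange and Andres (2017). A lifted multicut records, also for nodes that are not adjacent, whether an uncut path of $G$ joins them. We form the connected components of the unassigned nodes in each metric ball, and we call them *patches*. The nodes not yet assigned to a center may form a complicated metric space even when each of their patches is simple. We exploit this in three steps.

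Firstly, we define *lifted nets*, which are covers by patches with small overlap (Section 3). We show that such nets can be constructed whenever the unassigned nodes are *thin*, i.e., whenever every patch is covered by few small balls.

Secondly, we use a lifted net to make the unassigned nodes thinner (Section 4). One round takes the number of balls needed per patch from $M$ to about $\sqrt M$, and increases the radius of the parts only additively. After $\log\log n$ rounds, $M$ is polylogarithmic in $n$.

Thirdly, we assign the remaining nodes (Section 5). Each of them now lies in polylogarithmically many patches of a net, and nodes joined by a path of small diameter see the same patches nearby. This lets us run a deterministic distributed algorithm on graphs of polylogarithmic size and combine its outputs consistently.

Together, these steps give an $O((\log\log n)^6)$-approximation and bound the price of disjointness by $(\log\log n)^{3+o(1)}$ (Section 6). The ratio improves on $O(\log^2k)$ whenever $\log k$ grows faster than $(\log\log n)^3$, and exponentially so for $k=n^{\Omega(1)}$.

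### 1.1 Related Work

The connected $k$-center problem is due to Ge et al. (2008), who solve it on trees.

Closest to our work is that of Drexler et al. (2024). They obtain the ratio $O(\log^2k)$ by partitioning the centers of an overlapping solution into well-separated groups, using only the metric. They obtain constant ratios for metrics of constant doubling dimension. The greedy choice of centers and the lower bound in Section 6 are theirs.

Eube and Röglin (2026) prove that a ratio $o(\log^*k)$ is NP-hard to achieve for connected $k$-center, even with prescribed centers, and give algorithms for bounded treewidth. The connected $k$-median problem behaves differently and is studied by Eube et al. (2025) and Chatterjee et al. (2026).

Like the lifting of Horňáková et al. (2017), our patches distinguish between sharing a class and being joined by a path within it. We do not need their polyhedral results.

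The random radii in Section 4 follow Linial and Saks (1993). The sampling in Section 3 resembles the sparsification of Gfeller and Vicari (2007). Reducing a problem to polylogarithmic size and finishing with a deterministic algorithm is the pattern of shattering (Barenboim et al., 2016). Section 5 uses a shortening of identifiers in the manner of Linial (1992), and two network decomposition algorithms from the line of work begun by Rozhoň and Ghaffari (2020).

## 2 Connected Clusterings

Throughout, $G=(V,E)$ is a graph with $n\ge16$ nodes and $d$ is a metric on $V$. A *ball* is a set $B(a,r):=\{v\in V\mid d(a,v)\le r\}$ with $a\in V$. Radii and diameters refer to $d$, while paths and neighbors refer to $G$. A node set is *connected* iff it is non-empty and induces a connected subgraph. The *components* of a node set are its maximal connected subsets. We write
$$L:=\lceil\log_2 4n\rceil,\qquad \tau:=\lceil\log_2\log_2 n\rceil .$$
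Thus $e^{-L}\le2^{-L}\le 1/(4n)$, $\ 1+\ln n\le L$ and $n^{2^{-\tau}}\le2$. All algorithms are deterministic.

**Definition 1.** For any $C\subseteq V$, a *connected cover with centers $C$* is a family $(S_c)_{c\in C}$ of connected sets with $c\in S_c$ whose union is $V$. Its *radius* is the largest $d(c,v)$ with $c\in C$ and $v\in S_c$. It is a *decomposition with centers $C$* iff its sets are pairwise disjoint.

**Definition 2.** A set $C\subseteq V$ *serves $G$ at distance $r$* iff every $v\in V$ is joined to $C$ by a path whose nodes all lie in $B(v,r)$.

The centers of a connected cover of radius $r$ serve $G$ at distance $2r$.

### 2.1 Partial Decompositions

From here to the end of Section 5, we fix a set $C$ and assume:
$$C\text{ serves }G\text{ at distance }1,\quad\text{and}\quad d(v,w)\le1\text{ for all }vw\in E. \tag{1}$$

**Definition 3.** A *partial decomposition* is a family $(S_c)_{c\in C}$ of pairwise disjoint connected sets with $c\in S_c$. Its radius is defined as above. Its *remainder* is $U:=V\setminus\bigcup_c S_c$. To *extend it at cost $\gamma$* means to add nodes to its sets so that the result is a partial decomposition whose radius is larger by at most $\gamma$.

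For any $v\in U$, we denote by $P_v$ the component of $U\cap B(v,1)$ that contains $v$.

**Lemma 1.** *For any partial decomposition with remainder $U$, the following hold.*

*(a) Every $P_v$ has a neighbor in $V\setminus U$.*

*(b) Let $\mathcal K$ be a family of pairwise disjoint connected subsets of $U$, each of diameter at most $\delta$ and with a neighbor in $V\setminus U$. Then an extension at cost $\delta+1$ has the remainder $U\setminus\bigcup\mathcal K$.*

## 3 Lifted Nets

For any partition of $V$ into connected sets, its multicut *lifted* to the complete graph is the vector $x\in\{0,1\}^{\binom V2}$ with $x_{vw}=0$ iff $v$ and $w$ lie in the same set (Horňáková et al., 2017). Consider, for example, the partition of $V$ into the components of $U\cap B(a,R)$ and singletons. Here, $x_{vw}=0$ iff a path in $U\cap B(a,R)$ joins $v$ and $w$. We work with these components directly.

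**Definition 4.** For any $U\subseteq V$ and $R\ge0$, an *$R$-patch* of $U$ is a pair $p=(a_p,J_p)$ of a *center* $a_p\in V$ and a component $J_p$ of $U\cap B(a_p,R)$. We say that $p$ *contains* the nodes of $J_p$.

There are at most $n^2$ such patches. Their centers need not belong to $C$. The property of patches that we use repeatedly is:

**Lemma 2.** *For any $R$-patch $p$ of $U$, every connected subset of $U\cap B(a_p,R)$ that meets $J_p$ is contained in $J_p$. In particular, distinct $R$-patches that contain a common node have distinct centers.*

**Definition 5.** For $R\ge\rho\ge0$ and $s\ge1$, a set $\mathcal N$ of $R$-patches of $U$ is a *lifted $(R,\rho,s)$-net* of $U$ iff

(a) every $v\in U$ is contained in some $p\in\mathcal N$ with $d(v,a_p)\le\rho$, and

(b) every $v\in U$ is contained in at most $s$ patches of $\mathcal N$.

Condition (b) does not bound the number of centers near $v$. It counts only those whose patch is connected to $v$.

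**Definition 6.** A set $U\subseteq V$ is *$(R,\rho,M)$-thin* iff, for every $R$-patch $p$ of $U$, the set $J_p$ is covered by at most $M$ balls of radius $\rho$.

In algorithmic statements, a thin set comes with such covers. They also cover every connected subset of $U$ that lies in a ball of radius $R$. Hence, subsets of thin sets are thin with the same parameters.

**Lemma 3.** *For any $M\ge L$, any $R\ge(8\tau+1)\rho$ and any $(2R,\rho,M)$-thin set $U$, a lifted $(R-8\tau\rho,\ \rho,\ 128M^4)$-net of $U$ can be computed in polynomial time.*

Note that the net has the same $\rho$ as the covers. Even a constant factor lost here would accumulate over $\tau$ rounds to a power of $\log n$.

## 4 Thin Remainders

We now use a lifted net to assign all patches that need many balls. We select disjoint such patches and find, in each, one node $v$ for which $P_v$ can be assigned at small cost. These sets $P_v$ may cut the selected patches into many pieces. This does no harm, because every piece is then adjacent to an assigned node.

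**Lemma 4.** *Let $R_0,R\ge\rho+17$. Given a partial decomposition and a lifted $(R_0,\rho,s)$-net of its remainder, one can compute in polynomial time an extension at cost $4R+2$ whose remainder is*
$$\bigl(R,\ \rho+16,\ 6L^2\lceil(8s)^{1/8}\rceil\bigr)\text{-thin}.$$

Lemma 3 raises $M$ to the fourth power, and Lemma 4 takes an eighth root. Alternating the two gives:

**Theorem 1.** *For any $R\ge400\tau^2$, one can compute in polynomial time a partial decomposition of radius $O(\tau^3+R)$ whose remainder is $(R,\,16\tau,\,1152L^4)$-thin.*

## 5 Colorings

To assign a thin remainder, we color it and treat one color at a time. The coloring comes from a rule of the following kind.

**Definition 7.** For any $N\in\mathbb N$, a *$(\chi,D,T)$-rule for $N$* colors every graph on $N$ nodes with distinct identifiers from $\{1,\dots,N^9\}$, using the colors $1,\dots,\chi$, such that

(a) any two nodes joined by a monochromatic path are at most $D$ hops apart in the graph, and

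(b) the color of a node depends only on its identifier and on the subgraph, with identifiers, induced by the nodes within $T$ hops of it.

A deterministic distributed algorithm that computes a network decomposition with $\chi$ colors and weak diameter $D$ in $T-1$ rounds is such a rule. We use two published algorithms.

**Theorem 2.** *For every $N$, there are $(\chi,D,T)$-rules with*

*(a) $\chi=O(\log N)$, $D=O(\log^2N)$, $T=O(\log^5N)$* (Ghaffari, Grunau and Rozhoň, 2021, Theorem 2.1),

*(b) $\chi=O(\log N)$, $D=O(\log N)$, $T=\log^2N\,(\log\log N)^{O(1)}$* (Ghaffari and Grunau, 2024, Theorem 1.1).

The steps of the algorithm in (a) compare identifiers and update counters, so it can be simulated sequentially in time polynomial in $N$. We use (b) only for an existence statement.

**Lemma 5.** *Consider a $(\chi,D,T)$-rule for some $N\ge\max\{L,32\}$. Let $\omega:=2\rho+3$ and $R\ge\omega(T+2D+3)$. Given a partial decomposition and a lifted $(3R,\rho,N)$-net of its remainder, there is an extension at cost $\chi\omega(D+1)$ with empty remainder. It can be computed in polynomial time from at most $n$ evaluations of the rule.*

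## 6 Approximation

We now drop assumption (1) and state the main result.

**Theorem 3.** *For any graph $G$, any metric $d$ and any set $C$ that serves $G$ at distance $r$:*

*(a) A decomposition with centers $C$ and radius $O((\log\log n)^6)\,r$ can be computed in polynomial time.*

*(b) A decomposition with centers $C$ and radius at most $(\log\log n)^{3+o(1)}\,r$ exists.*

### 6.1 Algorithms

**Theorem 4.** *The connected $k$-center problem, its variant with prescribed centers, and the connected $k$-diameter problem admit deterministic polynomial-time $O((\log\log n)^6)$-approximations.*

### 6.2 The Price of Disjointness

**Definition 8.** For any instance with $k<|V|$ that has a decomposition into $k$ parts, divide the least radius of a decomposition with $k$ centers by the least radius of a connected cover with $k$ centers. We denote by $\operatorname{price}(n)$ the supremum of this ratio over all instances with at most $n$ nodes.

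**Theorem 5.** $\ \Omega(\log\log n)\le\operatorname{price}(n)\le(\log\log n)^{3+o(1)}$.

The lower bound is that of Drexler et al. (2024), who state it in terms of $k$. We include a version of their argument to make the number of nodes explicit.

## 7 Conclusion

Working with patches in place of balls has led to two results: 1. Connected $k$-center and $k$-diameter can be approximated within $O((\log\log n)^6)$ for all graphs and metrics. 2. The price of disjointness is $(\log\log n)^{\Theta(1)}$, so any analysis that compares with overlapping solutions can improve our ratio, as a function of $n$, only in the exponent. We have not determined this exponent, and we prove no new hardness of approximation. For $\log k=O((\log\log n)^3)$, we do not improve on the ratio $O(\log^2k)$.

# Appendix

## A Connected Clusterings

**Proof of Lemma 1.** (a) By (1), a path in $B(v,1)$ leads from $v$ to $C\subseteq V\setminus U$. Its first node outside $U$ is a neighbor of $P_v$.

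(b) For every $K\in\mathcal K$, choose a neighbor $z\in V\setminus U$ and add $K$ to the set $S_c$ that contains $z$. The sets remain disjoint and connected. By (1), every node of $K$ is within distance $\delta+1$ of $z$. ∎

## B Lifted Nets

**Proof of Lemma 2.** The union of $J_p$ and the given set is a connected subset of $U\cap B(a_p,R)$. It equals $J_p$, by maximality. ∎

**Proof of Lemma 3.** We show that, from any lifted $(R',\rho,s)$-net $\mathcal N$ of $U$ with $9\rho\le R'\le R$, one can compute a lifted
$$(R'-8\rho,\ \rho,\ 8M^2\sqrt s)\text{-net}. \tag{2}$$
This suffices. The set of all $R$-patches is a lifted $(R,\rho,n)$-net, by Lemma 2. Since $R\ge(8\tau+1)\rho$, we can apply (2) to it $\tau$ times. After $i$ applications, the third parameter is at most $64M^4n^{2^{-i}}$, by induction. For $i=\tau$, this is at most $128M^4$.

*Selection.* Let $g:=\lceil\sqrt s\rceil$. For any $v\in U$, let
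$$Y(v):=\{p\in\mathcal N\mid v\in J_p,\ d(v,a_p)\le3\rho\}.$$
Call $v$ *crowded* iff $|Y(v)|\ge g$. Select every patch of $\mathcal N$ independently with probability $\theta:=\min\{1,L/g\}$. Let $X_u$ be the number of selected patches that contain $u$, and consider
$$\sum_{v\text{ crowded}}\mathbf 1[\text{no patch of }Y(v)\text{ is selected}]\ +\ \sum_{u\in U}2^{X_u-3gL}. \tag{3}$$
Each term of the first sum has expectation at most $(1-\theta)^g\le e^{-L}$. Each term of the second has expectation at most $(1+\theta)^s2^{-3gL}\le e^{gL}2^{-3gL}\le2^{-L}$. So (3) has expectation at most $1/2$.

The conditional expectations of all terms are explicit products. By fixing the choices one at a time, we find in polynomial time a selection for which (3) is less than $1$. Then $Y(v)$ includes a selected patch for every crowded $v$, and $X_u<3gL$ for every $u$.

*Coarsening.* For any crowded $v$, let $p(v)\in Y(v)$ be a selected patch. For any other $v\in U$, let $p(v)\in\mathcal N$ be a patch that contains $v$ and has $d(v,a_{p(v)})\le\rho$. Let $q(v)$ be the $(R'-4\rho)$-patch with center $a_{p(v)}$ that contains $v$. It exists because $3\rho\le R'-4\rho$. By Lemma 2, $J_{q(v)}\subseteq J_{p(v)}$. Let $\mathcal N_1:=\{q(v)\mid v\in U\}$.

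We claim that any $u\in U$ is contained in at most $4Mg$ patches of $\mathcal N_1$. For each such patch $q$, choose one *witness* $v$ with $q(v)=q$. These patches have distinct centers. Hence, the patches $p(v)$ of the witnesses are distinct, and they all contain $u$. In particular, at most $X_u<3gL$ witnesses are crowded.

The union of the patches of $\mathcal N_1$ that contain $u$ is connected and lies in $B(u,2R)$. By thinness, at most $M$ balls of radius $\rho$ cover it, and thus all witnesses. Let $v$ and $w$ be witnesses in the same ball, neither of them crowded. Then
$$d(v,a_{p(w)})\le3\rho,\qquad d(a_{p(v)},a_{p(w)})\le4\rho .$$
By the second inequality, $J_{q(v)}\subseteq B(a_{p(w)},R')$. Moreover, $J_{q(v)}$ meets $J_{p(w)}$ in $u$. Lemma 2 gives $v\in J_{p(w)}$. With the first inequality, we obtain $p(w)\in Y(v)$. As $|Y(v)|<g$, each ball holds fewer than $g$ witnesses that are not crowded. Altogether, there are at most $3gL+Mg\le4Mg$ witnesses, as claimed.

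*Refinement.* For every $q\in\mathcal N_1$, fix a set $Z_q$ of at most $M$ nodes whose balls of radius $\rho$ cover $J_q$. For any $v\in U$, choose $z\in Z_{q(v)}$ with $d(v,z)\le\rho$. Let $q'(v)$ be the $(R'-8\rho)$-patch with center $z$ that contains $v$. It exists because $\rho\le R'-8\rho$. Since $d(z,a_{q(v)})\le4\rho$, Lemma 2 gives $J_{q'(v)}\subseteq J_{q(v)}$.

The set $\{q'(v)\mid v\in U\}$ satisfies Definition 5(a). Those of its patches that contain a node $u$ have distinct centers. Each of these centers belongs to $Z_q$ for some $q\in\mathcal N_1$ that contains $u$. So there are at most $4M^2g\le8M^2\sqrt s$ of them. This proves (2). ∎

## C Thin Remainders

**Proof of Lemma 4.** Let $U$ be the remainder and $\mathcal N$ the net. The sets $P_v$ refer to this $U$. Put
$$Q:=\lceil(8s)^{1/8}\rceil\ge2,\qquad m:=6QL .$$

*Pieces.* Start with $W:=U$. For every $R$-patch $p$ of $W$, cover $J_p$ by balls of radius $\rho+16$, using the greedy set cover algorithm. If one of these covers has more than $mL$ balls, call the corresponding set $J_p$ a *piece*, remove it from $W$, and repeat. We obtain at most $n$ pairwise disjoint connected pieces, each of diameter at most $2R$. The final set $W$ is $(R,\rho+16,mL)$-thin. As $mL=6L^2Q$, it suffices to find an extension at cost $4R+2$ whose remainder meets no piece.

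The greedy cover is at most $1+\ln n\le L$ times as large as an optimal fractional cover (Lovász, 1975). So every piece $K$ has fractional cover number greater than $m$. By linear programming duality and scaling, we can compute rational weights $y^K\colon K\to\mathbb Q_{\ge0}$ with
$$y^K(K)=m,\qquad y^K\bigl(K\cap B(a,\rho+16)\bigr)\le1\quad\text{for all }a\in V. \tag{4}$$

*Anchors.* Fix a linear order of $\mathcal N$. Draw independent *levels* $t_p\in\{0,\dots,8\}$, $p\in\mathcal N$, with $\Pr[t_p\ge j]=Q^{-j}$ for $0\le j\le8$. Say that $p$ *reaches* $v$ iff $v\in J_p$ and $d(v,a_p)\le\rho+2t_p$. By Definition 5(a), every $v\in U$ is reached. Call the first patch that reaches $v$ its *owner*. Call $v$ an *anchor* iff its owner $p$ satisfies
$$d(v,a_p)\le\rho+2t_p-2 .$$
We show that levels can be computed for which every piece contains an anchor.

Fix a piece $K$ and reveal the levels in order. Let $j_p$ be the least integer $j\ge0$ such that $J_p\cap B(a_p,\rho+2j)$ contains a node of $K$ not reached by any earlier patch, and let $j_p:=\infty$ if there is none. The earlier levels determine $j_p$. Call $p$ a *trial* iff $j_p\le7$ and $t_p\ge j_p$. Call a trial *successful* iff $t_p>j_p$. A successful trial yields an anchor in $K$.

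Given the earlier levels, and given that $p$ is a trial, it is successful with probability exactly $1/Q$. Therefore, with $f$ denoting the number of trials so far,
$$\Psi_K:=(1-1/Q)^{m/2-f}\cdot\mathbf 1[\text{no trial so far is successful}]$$
is a martingale. Its initial value is $(1-1/Q)^{3QL}\le e^{-L}$.

To control the patches of level $8$, put $y_p:=y^K(K\cap J_p\cap B(a_p,\rho+16))$ and
$$\Phi_K:=2^{-m/2}\prod_{p\,:\,t_p=8}(1+y_p).$$
By (4) and Definition 5(b), we have $0\le y_p\le1$ and $\sum_py_p\le sm$. Hence
$$\mathbb E\,\Phi_K\le2^{-m/2}\exp(Q^{-8}sm)\le2^{-m/2}e^{m/8}\le e^{-m/5}\le e^{-L}.$$

Thus, the final value of $\sum_K(\Psi_K+\Phi_K)$ has expectation at most $1/2$. Given an initial segment of the levels, the conditional expectation of the final $\Psi_K$ is its current value, and that of $\Phi_K$ is an explicit product. By fixing the levels in order, we find in polynomial time levels for which, in the end, $\Psi_K<1$ and $\Phi_K<1$ for all pieces $K$.

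Consider any piece $K$ under these levels. Since $1+y\ge2^y$ on $[0,1]$, the bound $\Phi_K<1$ implies $\sum_{p:\,t_p=8}y_p<m/2$. So the nodes of $K$ whose owner has level at most $7$ have weight greater than $m/2$. Every such owner is a trial, and it owns weight at most $1$, by (4). Hence $f>m/2$. Now $\Psi_K<1$ implies that some trial is successful. So $K$ contains an anchor.

*Separation.* We claim that anchors $v,w$ with $P_v\cap P_w\ne\emptyset$ have the same owner. Let $p$ be the owner of $v$. The set $P_v\cup P_w$ is connected and lies in $B(v,3)\subseteq B(a_p,\rho+17)$. By Lemma 2, $w\in J_p$. Moreover, $d(w,a_p)\le d(v,a_p)+2\le\rho+2t_p$. So $p$ reaches $w$, and the owner of $w$ is not later than $p$. The claim follows by symmetry.

*Extension.* Choose one anchor in every piece. For any $p\in\mathcal N$, let $A_p$ be the union of the sets $P_v$ over the chosen anchors $v$ with owner $p$, and let $A:=\bigcup_pA_p$. By the claim, the sets $A_p$ are pairwise disjoint. Every component of $A_p$ lies in $B(a_p,\rho+15)$, so its diameter is at most $2R$. It contains some $P_v$, so it has a neighbor in $V\setminus U$, by Lemma 1(a). By Lemma 1(b), we remove $A$ from the remainder at cost $2R+1$.

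Every piece $K$ is connected and meets $A$. Hence, every component of $K\setminus A$ has a neighbor in $A$. By Lemma 1(b), we remove all these components, for all pieces at once, at a further cost of $2R+1$. ∎

**Proof of Theorem 1.** Put $M_i:=576L^4n^{2^{-i}}$. Start with the sets $S_c=\{c\}$. Their radius is $0$, and their remainder is $(400\tau^2,0,M_0)$-thin, as $M_0\ge n$.

For $i=0,\dots,\tau-1$, suppose that the remainder is $(400\tau^2,16i,M_i)$-thin. Since $200\tau^2\ge(8\tau+1)\cdot16i$, Lemma 3 gives a lifted $(R_0,16i,128M_i^4)$-net with
$$R_0=200\tau^2-128\tau i\ \ge\ 72\tau^2\ \ge\ 16i+17 .$$
We have
$$6L^2\bigl\lceil(1024M_i^4)^{1/8}\bigr\rceil\le24L^2\sqrt{M_i}=M_{i+1}.$$
So Lemma 4 makes the remainder $(400\tau^2,16(i+1),M_{i+1})$-thin at cost $O(\tau^2)$. In the last round, we apply Lemma 4 with $R$ in place of $400\tau^2$, at cost $4R+2$. Finally, $M_\tau\le1152L^4$. ∎

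## D Colorings

**Proof of Lemma 5.** Let $U$ be the remainder and $\mathcal N$ the net. The sets $P_v$ refer to this $U$ throughout. For any $v\in U$, choose $p\in\mathcal N$ that contains $v$ and has $d(v,a_p)\le\rho$. Let $q(v)$ be the $R$-patch with center $a_p$ that contains $v$, and let $\mathcal N':=\{q(v)\mid v\in U\}$. By Lemma 2, every patch of $\mathcal N'$ is contained in a patch of $\mathcal N$ with the same center, its *parent*.

*Identifiers.* For any $q\in\mathcal N'$, let $I(q)$ be the set of centers of all $q'\in\mathcal N'$ with $J_q\cap J_{q'}\neq\emptyset$. For any such $q'$, we have $J_q\subseteq B(a_{q'},3R)$. By Lemma 2, the parent of $q'$ contains all of $J_q$. Hence $|I(q)|\le N$. In particular, every node is contained in at most $N$ patches of $\mathcal N'$.

Identify $V$ with $\{1,\dots,n\}$. A non-zero difference of two nodes has at most $L$ prime divisors. So one of the first $NL+1$ primes, say $\pi_q$, divides no difference $a_q-a$ with $a\in I(q)\setminus\{a_q\}$. Give $q$ the identifier
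$$\pi_q^2+(a_q\bmod\pi_q).$$
The $j$-th prime is at most $j^2$ for $j\ge2$, so the identifier is at most $2(N^2+1)^4\le N^9$. It determines both $\pi_q$ and $a_q\bmod\pi_q$. Distinct patches of $\mathcal N'$ with a common node have distinct centers, and therefore distinct identifiers.

*Colors.* Let $H$ be the graph on $\mathcal N'$ in which distinct patches are adjacent iff their centers have distance at most $\omega$. For any $v\in U$, let $H_v$ be the subgraph of $H$ induced by the patches that contain $v$, filled up to $N$ nodes by isolated nodes with unused identifiers. Apply the rule to $H_v$, and give $v$ the color that $q(v)$ receives.

*Chains.* Call $v_0,\dots,v_j\in U$ a *chain* iff these nodes have the same color and $P_{v_{i-1}}\cup P_{v_i}$ is connected for $1\le i\le j$. By (1), consecutive nodes of a chain have distance at most $3$. We claim that every chain satisfies
$$d(v_0,v_j)\le\lambda:=\omega D+2\rho. \tag{5}$$

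Assume the contrary and take a shortest chain that violates (5). All its nodes lie in $B(v_0,\lambda+3)$. So the connected set $\bigcup_iP_{v_i}$ lies in $B(v_0,\lambda+4)$. By Lemma 2:
$$\text{A patch of }\mathcal N'\text{ with center in }B(v_0,R-\lambda-4)\text{ contains all }v_i\text{ or none.} \tag{6}$$
Any patch within $T$ hops of some $q(v_i)$ in $H$ has its center within distance $\lambda+3+\rho+\omega T$ of $v_0$. This is at most $R-\lambda-4$, because
$$2\lambda+7+\rho+\omega T=\omega(T+2D)+5\rho+7\le\omega(T+2D+3)\le R .$$
So (6) applies to all these patches. Thus, $q(v_i)$ is a node of $H_{v_0}$, and the nodes within $T$ hops of it induce the same subgraph in $H_{v_0}$ as in $H_{v_i}$. By Definition 7(b), it has the same color in both graphs.

Consequently, $q(v_0),\dots,q(v_j)$ all have the same color in $H_{v_0}$. Consecutive ones are equal or adjacent, as their centers have distance at most $2\rho+3=\omega$. By Definition 7(a), $q(v_0)$ and $q(v_j)$ are at most $D$ hops apart. So their centers have distance at most $\omega D$, and $d(v_0,v_j)\le\omega D+2\rho$. This contradiction proves (5).

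*Extension.* Let $Z_i$ be the union of the sets $P_v$ over all nodes $v$ of color $i$. Any two nodes of one component of $Z_i$ lie in sets $P_v$ and $P_{v'}$ such that a chain leads from $v$ to $v'$. By (5), the component has diameter at most $\lambda+2$.

For $i=1,\dots,\chi$, let $U_i\subseteq U$ be the current remainder, and consider any component $K$ of $Z_i\cap U_i$. It meets some $P_v$ with $v$ of color $i$. We distinguish two cases:

- If $P_v\subseteq U_i$, then $P_v\subseteq K$, and $K$ has a neighbor outside $U$, by Lemma 1(a).
- Otherwise, take a path in $P_v$ from $K$ to $P_v\setminus U_i$. Its first node outside $U_i$ is a neighbor of $K$.

In both cases, $K$ has a neighbor outside $U_i$. By Lemma 1(b), we remove $Z_i\cap U_i$ from the remainder at cost $\lambda+3=\omega(D+1)$. The sets $Z_i$ cover $U$, so the remainder is empty after $\chi$ rounds. ∎

## E Approximation

**Proof of Theorem 3.** If $r=0$, then $C=V$ and there is nothing to show. Otherwise, delete all edges $vw$ with $d(v,w)>2r$. No path inside a ball of radius $r$ uses such an edge. After dividing $d$ by $2r$, assumption (1) holds. Every decomposition of the new graph is one of $G$.

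Put $\rho:=16\tau$, $\ \omega:=2\rho+3$, $\ M:=1152L^4$ and $N:=128M^4$. Take a $(\chi,D,T)$-rule for $N$ and put
$$R^*:=3\omega(T+2D+3)+200\tau^2 .$$
Theorem 1 gives a partial decomposition of radius $O(\tau^3+R^*)$ whose remainder is $(2R^*,\rho,M)$-thin. Since $R^*\ge(8\tau+1)\rho$, Lemma 3 gives a lifted $(R^*-128\tau^2,\rho,N)$-net of this remainder. Lemma 5 applies with $R=(R^*-128\tau^2)/3$. We obtain a decomposition with centers $C$ and radius
$$O\bigl(\tau^3+\tau T+\tau\chi(D+1)\bigr). \tag{7}$$

We have $\log N=O(\tau)$. With the rule of Theorem 2(a), the bound (7) is $O(\tau^6)$, and all steps take polynomial time. With the rule of Theorem 2(b), it is $\tau^3(\log\tau)^{O(1)}$. ∎

**Proof of Theorem 4.** We assume that the instance is feasible. Let $\Delta^*$ be the optimal diameter and $r^*$ the optimal radius. Then $\Delta^*\le2r^*$.

For every value $\Delta$ of $d$, build a set $C_\Delta$ as follows. Start with the empty set. While some node $v$ is not joined to $C_\Delta$ by a path in $B(v,\Delta)$, add $v$. The result serves $G$ at distance $\Delta$.

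For $\Delta=\Delta^*$, no part of a decomposition of diameter $\Delta^*$ contains two nodes of $C_\Delta$. Indeed, the later one, $v$, would be joined to the earlier one inside that part, and so inside $B(v,\Delta^*)$. Hence, the least $\Delta$ with $|C_\Delta|\le k$ satisfies $\Delta\le\Delta^*\le2r^*$.

Apply Theorem 3(a) to this $C_\Delta$. The resulting decomposition has at most $k$ parts, and its radius and diameter are $O((\log\log n)^6)\Delta$. While it has fewer than $k$ parts, take a part with at least two nodes and split off a leaf of a spanning tree, other than the center, as a singleton. This increases neither objective.

For prescribed centers $C$, compute the least value $\Delta$ of $d$ at which $C$ serves $G$. It is at most twice the optimal radius, and Theorem 3(a) applies again. ∎

**Proof of Theorem 5.** The centers of a connected cover of radius $r$ serve $G$ at distance $2r$. So the upper bound follows from Theorem 3(b).

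For the lower bound, fix $h\ge2$. Put $k_{h+1}:=1$ and, for $j=h,\dots,1$, put $s_j:=k_{j+1}+1$ and $k_j:=s_jk_{j+1}$. Let $X:=\prod_{j=1}^h\{1,\dots,s_j\}$ and $k:=k_1=|X|$. For any $x\in X$, the *line* $\ell_j(x)$ in direction $j$ is the set of points that agree with $x$ outside coordinate $j$.

The nodes of $G$ are the points of $X$ and $k+1$ disjoint copies of the set of all lines. For every $x\in X$ and every copy, $G$ contains the path $x,\ell_1(x),\dots,\ell_h(x)$, and it has no other edges. Let $d$ be the shortest-path metric of the graph that joins each point to all copies of the lines through it. The sets consisting of a point and all copies of its lines form a connected cover with $k$ centers and radius $1$.

Consider any decomposition into $k$ parts. Some copy contains no entire part, and from now on we consider only lines of this copy. Every part that meets the copy contains a point of $X$. Fix one such point as the *label* of the part.

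We choose $b_1,\dots,b_h$ in turn. Let $F_j$ be the set of lines in direction $j$ whose first $j-1$ coordinates are $b_1,\dots,b_{j-1}$. As $|F_j|=k_{j+1}<s_j$, there is a value $b_j$ that differs from coordinate $j$ of the label of every part that meets $F_j$.

The set $F_h$ consists of a single line $v$. Let $S$ be the part that contains $v$, and $z$ its label. For any $j<h$, consider the lines in directions greater than $j$ whose first $j-1$ coordinates are $b_1,\dots,b_{j-1}$. This set contains $v$, and all its outside neighbors in $G$ lie in $F_j$. Since $S$ is connected and contains $v$ and $z$, it meets every $F_j$. Hence $z_j\ne b_j$ for all $j$, and so $d(z,v)\ge2h-1$. Thus, the decomposition has radius at least $h-\frac12$, wherever its centers are.

Finally, $k_j+1\le(k_{j+1}+1)^2$ gives $k+1\le2^{2^h}$. The instance has at most $k+(k+1)hk\le2^{2^{h+2}}$ nodes. Choosing $h=\lfloor\log_2\log_2n\rfloor-2$ for large $n$ proves the lower bound. ∎
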